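\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\del}{\partial}
\newcommand{\T}{\Theta}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\lra}{\longrightarrow}
\def\P{{\bf P}}
\def\k{{\bf k}}
\def\div{\mathop{\rm div}\nolimits}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Ample cotangent bundles and hyperelliptic Jacobians]{Intersections of theta divisors with ample cotangent bundle: a proof via hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Ampleness of the cotangent bundle is a strong form of hyperbolicity: a complex projective manifold with this property contains no entire curves, and each of its subvarieties is of general type. It is also hard to verify on a given variety. Debarre showed in \cite{deb}, where an earlier construction of Bogomolov can also be found, that it holds for general complete intersections of suitably high multidegree in a complex abelian variety, provided their dimension does not exceed their codimension. In dimension $4$, Debarre and Izadi \cite{di} then treated the smallest possible degree. The purpose of this note is to give a short proof of their theorem. The ground field $\k$ is algebraically closed, of any characteristic, and $\T_a$ stands for $\T+a$.

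\begin{theorem}[Debarre--Izadi]\label{main}
Suppose that $(A,\T)$ is a general principally polarized abelian fourfold, or the Jacobian of a general curve of genus $4$. If $a$ is a general point of $A$, then $\T\cap\T_a$ is a smooth surface whose cotangent bundle is ample.
\end{theorem}

The proof in \cite{di}, the only one we know of, takes place on a general Jacobian and lets $a$ tend to $0$. It requires a monodromy computation, the Picard group of the symmetric square of the curve, and a study of second derivatives of the theta function on reducible curves. Since ampleness fails in the limit, it also requires an analysis of the curve responsible for this failure.

We keep $a$ general and take the curve to be {\em hyperelliptic}. Tangent hyperplanes to $\T$ are then binary cubic forms. By multiplying these forms, we see that a curve along which a constant vector field is tangent to $\T\cap\T_a$ has to be either rational or an \'etale double cover of a rational curve, and neither is possible.

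The reduction to a finiteness statement is classical (\cite{deb}, \S1), as is the description of tangent hyperplanes in the hyperelliptic case (\cite{and}). The use of Jacobians and of the involution $x\mapsto a-x$ comes from \cite{di}. Over the complex numbers, Kr\"amer \cite{kra} studies the \'etale quotient of $\T\cap\T_a$ by this involution, and uses a hyperelliptic specialization for a different purpose, the computation of a monodromy group.

\section{The morphism $\psi_a$}

For a principally polarized abelian fourfold $(A,\T)$ and a point $a\in A$, write $X_a$ for the scheme $\T\cap\T_a$, which we allow to be singular. All tangent spaces are Zariski tangent spaces, viewed inside $T_{A,0}$ by translation. The surjection $H^0(A,\Omega_A)\otimes\cO_{X_a}\to\Omega_{X_a}$ defines a morphism
\[
\psi_a:\P(\Omega_{X_a})\lra\P(H^0(A,\Omega_A)),
\]
where $\P$ denotes the space of one-dimensional quotients. Its fiber over the point given by a nonzero vector $\del\in T_{A,0}$ is identified with the closed set
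\[
Z_{a,\del}=\{x\in X_a\mid \del\in T_{\T,x}\cap T_{\T_a,x}\}.
\]
If all these sets are finite, $\psi_a$ is a finite morphism, so that $\cO_{\P(\Omega_{X_a})}(1)=\psi_a^*\cO(1)$ is ample. We therefore want two properties of $(A,\T,a)$:
\begin{itemize}
\item[(S)] $X_a$ is a smooth surface;
\item[(F)] $\psi_a$ is finite.
\end{itemize}

{\em Both are open in families.} Indeed, let $\cX\to B$ be the proper family of the schemes $X_a$ attached to a family of triples $(A,\T,a)$. Its fibers are nonempty and everywhere of dimension at least $2$, so (S) fails exactly on the image of the closed set where the fiber of $\Omega_{\cX/B}$ has dimension at least $3$. Similarly, (F) fails exactly on the image of the closed set of points of $\P(\Omega_{\cX/B})$ that are not isolated in their fiber under the relative version of $\psi_a$. We may thus check (S) and (F) on two different examples.

Both examples will be Jacobians. For a smooth curve $C$ of genus $4$, with canonical class $K$, we view $\T$ as the set of effective classes in $\Pic^3C$, take $a$ in $\Pic^0C$, and identify $H^0(A,\Omega_A)$ with $H^0(K)$. We use the following part of Riemann's singularity theorem (see \cite{kem} for arbitrary characteristic). {\em The smooth points of $\T$ are the classes of the divisors $D$ with $h^0(D)=1$. The map $C^{(3)}\to\T$ is an isomorphism over these points, and the tangent space to $\T$ at $D$ is the annihilator of the line $H^0(K-D)\subset H^0(K)$.}

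\begin{lemma}\label{smooth}
If $C$ is not hyperelliptic, {\rm (S)} holds for $a$ general.
\end{lemma}

\begin{proof}
The curve $C$ has at most two pencils of degree $3$, so $\T$ has finitely many singular points. A given hyperplane is the tangent space to $\T$ at only finitely many smooth points, since a canonical divisor contains only finitely many effective divisors of degree $3$. The pairs $(x,y)\in\T\times\T$ with $\dim(T_{\T,x}\cap T_{\T,y})\ge3$ therefore form a set of dimension at most $3$, and a general $a$ is not the difference $x-y$ of such a pair.
\end{proof}

\section{The scheme $\T\cap\T_a$ for a hyperelliptic curve}\label{hyp}

Let now $C$ be any hyperelliptic curve of genus $4$, with double cover $\pi:C\to\P^1$ and involution $\iota$. By a {\em fiber} of $\pi$ we mean a divisor $p+\iota p$, and we denote the class of the fibers by $H$. Let $V_d=H^0(\P^1,\cO(d))$ be the space of binary forms of degree $d$. For an effective divisor $D$ of degree $d$ on $C$, let $f_D\in V_d$ be an equation of $\pi_*D$.

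We have $K\equiv3H$, and pullback identifies $V_3$ with $H^0(K)$. If $D$ contains no fiber, the pullback of $f\in V_3$ vanishes on $D$ if and only if $f_D$ divides $f$. With Riemann--Roch, this gives
\begin{equation}\label{nofiber}
h^0(D)=1\quad\text{if $D$ contains no fiber and $\deg D\le4$.}
\end{equation}
It also gives
\begin{equation}\label{gauss}
T_{\T,D}=f_D^\perp\quad\text{if $D$ contains no fiber and $\deg D=3$.}
\end{equation}

Set $L=K+a$. By Riemann--Roch, we may write $L\equiv H+F$, with $F$ effective of degree $4$. We assume that
\begin{itemize}
\item[(a)] the divisor $F+\iota F$, hence also $\pi_*F$, is reduced;
\item[(b)] $L$ is not of the form $2x$ with $x\in\T$.
\end{itemize}
Each condition excludes a set of classes $L$ of dimension at most $3$, so both hold for $a$ general.

Since $K-\T=\T$, the involution
\[
\sigma:x\longmapsto L-x
\]
of $\Pic^3C$ exchanges $\T$ and $\T_a$. Its differential is $-1$, so it preserves each $Z_{a,\del}$. By (b), {\em it has no fixed points on $X_a$.}

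\begin{lemma}\label{net}
If $G$ is an effective divisor of degree $2$ not contained in $F$, then $h^0(L-G)=1$. Consequently, $|L|$ is a projective plane, and $|L-p|$ is a base-point-free pencil for each point $p$ outside $F$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $h^0(L-G)\ge1$. If the inequality is strict, \eqref{nofiber} shows that $L-G\equiv H+G'$, with $G'$ effective. Then $G+G'\equiv F$. But $h^0(F)=1$ by (a) and \eqref{nofiber}, so $G+G'=F$, contrary to the hypothesis. The other assertions follow, since $h^0(L)\ge3$ and $h^0(L-p)\ge2$.
\end{proof}

\section{The finiteness of $\psi_a$}

\begin{proposition}\label{finite}
If $C$ is hyperelliptic and $a$ satisfies {\rm (a)} and {\rm (b)}, the morphism $\psi_a$ is finite.
\end{proposition}

\begin{proof}
Fix a nonzero $\del\in T_{A,0}$, let $W\subset V_3$ be the hyperplane that it annihilates, and set $Z=Z_{a,\del}$. For $x\in Z$, choose effective divisors $D$ and $D'$ in the classes $x$ and $\sigma(x)$, and set
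\[
E_x=D+D'\in|L|.
\]
The map $x\mapsto E_x$ is finite-to-one, because $D\le E_x$. We first discard the points $x$ for which $E_x$ contains a fiber of $\pi$, by checking that they are finite in number.

If $D$ is the sum of a fiber and a point $q$, then $q+D'\equiv F$, so $q$ is one of the four points of $F$. The same applies to $D'$. Outside of at most eight points of $Z$, neither $D$ nor $D'$ contains a fiber, and \eqref{gauss} yields
\begin{equation}\label{inW}
f_D\in W\quad\text{and}\quad f_{D'}\in W.
\end{equation}
If $E_x$ nevertheless contains a fiber, it is the sum of that fiber and $F$, hence
\[
D=p+F_1,\qquad D'=\iota p+F_2,\qquad F=F_1+F_2,
\]
with $p\in C$ and $F_1$, $F_2$ effective of degree $2$. Were this to happen for infinitely many $x$, one decomposition of $F$ would occur with two different values of $\pi(p)$, and $W$ would contain both $f_{F_1}V_1$ and $f_{F_2}V_1$. These two spaces span $V_3$, since $f_{F_1}$ and $f_{F_2}$ are coprime by (a). This is a contradiction.

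It remains to prove the finiteness of the set $Z^0$ of points $x\in Z$ such that $E_x$ contains no fiber. Note that \eqref{inW} holds on $Z^0$.

\subsection{Case 1: $W$ has a base point $u\in\P^1$}

For $x\in Z^0$, both $D$ and $D'$ contain a point over $u$. Thus $E_x$ contains one of the (at most three) effective divisors $G$ with $\pi_*G=2u$. None of these is contained in $F$, by (a). By Lemma \ref{net}, there are at most three possibilities for $E_x$, and $Z^0$ is finite.

\subsection{Case 2: $W$ has no base points}

The image of the morphism $\P^1\to\P^2$ defined by $W$ is not a line and its degree divides $3$. It is therefore an irreducible cubic and lies on no conic. In other words, the multiplication map
\[
\Sym^2W\lra V_6
\]
is injective. Its image is a hyperplane, which we call $W^2$.

\begin{lemma}\label{inj}
If $x,y\in Z^0$ and $E_x=E_y$, then $y=x$ or $y=\sigma(x)$.
\end{lemma}

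\begin{proof}
Let $D,D'$ be the divisors attached to $x$, and $D_1,D_1'$ those attached to $y$. The products $f_Df_{D'}$ and $f_{D_1}f_{D_1'}$ are proportional in $V_6$, hence in $\Sym^2W$. By unique factorization in the polynomial ring $\Sym W$, the divisor $\pi_*D_1$ is equal to $\pi_*D$ or to $\pi_*D'$. As $\pi$ is injective on the support of $E_x$, we get $D_1=D$ or $D_1=D'$.
\end{proof}

\begin{lemma}\label{conic}
The divisors $E_x$, for $x\in Z^0$, lie on a (possibly singular) conic in the plane $|L|$.
\end{lemma}

\begin{proof}
The map $E\mapsto f_E$ on $|L|$ is induced by the norm $H^0(L)\to V_6$, which is quadratic because $\pi$ has degree $2$. The condition $f_E\in W^2$ is therefore given by one quadratic equation on $|L|$, and each $E_x$ satisfies it by \eqref{inW}. We must find an $E$ that does not.

The inclusion $eV_1\subset W$ imposes two linear conditions on $e\in V_2$, so it holds for some $e\ne0$. Write $W=eV_1\oplus\k f$. Since $W$ has no base points, $f$ is prime to $e$. Every element of $W^2$ is congruent modulo $e$ to a scalar multiple of $f^2$, hence is {\em either divisible by $e$ or prime to $e$.}

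Write $\div(e)=u+v$, where possibly $u=v$. By (a), some point $p$ over $u$ lies outside $F$. By Lemma \ref{net}, some $E'\in|L-p|$ is disjoint from $\pi^{-1}(v)$. For $E=p+E'$, the divisor $\pi_*E$ contains $u$ but not $u+v$, so $f_E\notin W^2$.
\end{proof}

Suppose that $Z$ contains an irreducible curve $\G$. Its normalization $\tG$ has positive genus, since an abelian variety contains no rational curves. For $x\in Z^0$, both $x$ and $\sigma(x)$ are smooth points of $\T$, so $x\mapsto E_x$ is a morphism on the dense open subset $\G\cap Z^0$ of $\G$. By Lemma \ref{conic}, it extends to a nonconstant morphism
\[
\phi:\tG\lra R,
\]
where $R$ is a line or a smooth conic, hence is isomorphic to $\P^1$. Recall that a generically injective morphism of smooth projective curves is purely inseparable (an isomorphism in characteristic $0$), and so preserves the genus (\cite{har}, Proposition IV.2.5).

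If $\sigma(\G)\ne\G$, the morphism $\phi$ is generically injective by Lemma \ref{inj}. Then $\tG$ has genus $0$, which we have excluded.

If $\sigma(\G)=\G$, the involution $\sigma$ acts on $\tG$ without fixed points, and $\phi$ factors through a morphism $\tG/\sigma\to R$, which is generically injective by Lemma \ref{inj}. Then $\tG$ is a connected \'etale double cover of a curve of genus $0$, which contradicts the Hurwitz formula.

Thus $Z$ is finite, and Proposition \ref{finite} is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}

The moduli stacks of principally polarized abelian fourfolds and of smooth curves of genus $4$ over $\k$ are irreducible (\cite{fc}, Chapter IV, and \cite{dm}). So are the universal abelian variety over the first and the universal Jacobian over the second, which parametrize the triples $(A,\T,a)$ in the two cases of the theorem. Here the divisor $\T$ can be chosen \'etale locally on the base, and the choice is immaterial, since translating $\T$ only translates $X_a$.

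On each of these two spaces, (S) and (F) define open subsets. Hyperelliptic and nonhyperelliptic curves of genus $4$ exist in every characteristic, so these subsets are nonempty, by Lemma \ref{smooth} and Proposition \ref{finite}. Their intersection is therefore open and dense. Hence, for $(A,\T)$ general and $a$ general in $A$, the scheme $\T\cap\T_a$ is a smooth surface and $\psi_a$ is finite, so that $\Omega_{\T\cap\T_a}$ is ample. \qed

\begin{thebibliography}{DM}

\bibitem[A]{and} A. Andreotti, On a theorem of Torelli, {\em Amer. J. Math.} {\bf 80} (1958), 801--828.

\bibitem[D]{deb} O. Debarre, Varieties with ample cotangent bundle, {\em Compos. Math.} {\bf 141} (2005), 1445--1459. Section numbers refer to arXiv:math/0306066.

\bibitem[DI]{di} O. Debarre and E. Izadi, Ampleness of intersections of translates of theta divisors in an abelian fourfold, {\em Proc. Amer. Math. Soc.} {\bf 135} (2007), 3477--3483; arXiv:math/0506374.

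\bibitem[DM]{dm} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, {\em Publ. Math. IH\'ES} {\bf 36} (1969), 75--109.

\bibitem[FC]{fc} G. Faltings and C.-L. Chai, {\em Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3) {\bf 22}, Springer, 1990.

\bibitem[H]{har} R. Hartshorne, {\em Algebraic geometry}, Graduate Texts in Math. {\bf 52}, Springer, 1977.

\bibitem[Ke]{kem} G. Kempf, On the geometry of a theorem of Riemann, {\em Ann. of Math.} {\bf 98} (1973), 178--185.

\bibitem[Kr]{kra} T. Kr\"amer, On a family of surfaces of general type attached to abelian fourfolds and the Weyl group $W(E_6)$, arXiv:1309.4739.

\end{thebibliography}

\end{document}
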